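\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{de}[tw]{Definition}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sign}{Sign}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\bf\em Proof:}\hspace{2ex}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}\hspace{2ex}}
\newcommand{\eop}{\mbox{}\hfill$\Box$\par\medskip}
\title{\textbf{Global strong solutions in gradient crystal plasticity with latent hardening}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We study quasistatic, rate-independent crystal plasticity at small strains with Gurtin's energy of edge and screw dislocations and with the conventional hardening equations. Latent hardening makes this model non-monotone, and the energy gives no compactness across the slip planes. We prove that in three dimensions, with micro-hard boundary conditions, it has global in time strong solutions with bounded slip rates. The moduli coupling non-parallel slip planes may be arbitrarily large, non-symmetric and state dependent. In particular, the Peirce--Asaro--Needleman law is covered for every ratio $q$ of non-coplanar latent hardening to self hardening. Its solutions are unique if $q\le1$, and uniqueness fails for every $q>1$. For constant moduli we obtain existence also with micro-free and mixed boundary conditions.
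\end{abstract}

\section{Introduction}
A metal crystal flows plastically by slip along finitely many families of lattice planes, and each slip raises the resistance to further slip. The usual description of this effect is a matrix of hardening moduli \cite{Hill}. In its most common form \cite{PAN,AN}, the resistance $g_i$ on the $i$-th family of planes evolves by
\[
\dot g_i=\underbrace{\hat h\,\lambda_i}_{\text{self hardening}}+\underbrace{q\,\hat h\sum_{j\ne i}\lambda_j}_{\text{latent hardening}} .
\]
Here $\lambda_j\ge0$ is the total slip rate on the $j$-th family, and $\hat h>0$ depends on the accumulated slip. Slip obstructs the planes which it crosses more than its own plane, and a typical value of the ratio is $q=1.4$. The matrix of moduli then has the negative eigenvalue $(1-q)\hat h$. Hence the model is not monotone, and its incremental energy is not convex. Ortiz and Repetto \cite{OR} identified this loss of convexity as a source of dislocation microstructures.

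The gradient theory of Gurtin \cite{G}, in the form given by Gurtin, Anand and Lele \cite{GAL}, keeps hardening equations of this kind and adds the energy of the geometrically necessary edge and screw dislocations. Their densities are the derivatives of each slip \emph{along its own slip plane}. The derivative across the plane does not enter the energy. The energy space is therefore not compactly embedded in $L^2$, and latent hardening cannot be treated as a compact perturbation.

The existing well-posedness theory rests on convexity. Reddy \cite{R} and Reddy, Wieners and Wohlmuth \cite{RWW} analysed the rate-independent model within the framework of \cite{HR}. Ebobisse, Neff and Aifantis \cite{ENA} proved existence and uniqueness for a related model with linear self hardening and explicitly left out latent hardening; see also \cite{ENF}. Gurtin and Reddy \cite{GR} replaced the hardening equations by relations in the accumulated slips in order to obtain a variational inequality. The selection of active slip systems under latent hardening and micro-hard boundary conditions was studied in \cite{De}. In the recent work \cite{O} the evolution has a convex hardening energy, and latent hardening is represented by a geometric constraint which disappears under relaxation. The abstract theory of state dependent dissipation \cite{MR} requires weak continuity and smallness conditions which are not available here.

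The closest earlier result is static. Anguige, Dondl and Kru\v z\'ik \cite{ADK}, using an exclusion lemma of Conti and Ortiz \cite{CO}, showed that in-plane slip gradients prevent fine mixing of different slip planes. They obtained minimizers for a single load step with infinite latent hardening. To our knowledge, existence for the evolution problem with $q>1$ has remained open, even for constant moduli.

In this paper we solve this problem for micro-hard crystals and polycrystals with nonlinear hardening, and for all microscopic boundary conditions with linear hardening. The flow rule and the hardening equations are satisfied pointwise almost everywhere. No smallness of the data or of the latent moduli is assumed, and the dislocation energy may have an arbitrarily small coefficient.

The proof has three parts. First, the moduli are non-negative, so that hardening has the favourable sign in the estimate for the time derivatives, while coercivity comes from the dislocation energy. An estimate of this type was proved for the non-monotone Armstrong--Frederick model with Cosserat effects in \cite[Theorem 5.1]{CNO}. Second, we localize this estimate to single slip planes. The resolved shear stress is a component of the traction on the plane, and so it has a trace there. Since the plane is two-dimensional, Stampacchia's truncation method \cite{S} turns this into an $L^\infty$-bound for the slip rates. Third, this bound allows us to linearize the hardening equations around the weak limit of an approximating sequence. In the linear part the interaction of non-parallel planes vanishes by compensated compactness \cite{T}, for the same geometric reason as in \cite{CO,ADK}. The remainder is absorbed by Gronwall's lemma.

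\section{The gradient crystal plasticity model with latent hardening}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$ and $Q_t=\Omega\times(0,t)$. The slip systems $\alpha=1,\dots,N$ are divided into classes $J_1,\dots,J_M$. The systems of the class $J_i$ have a common unit normal $m_i$ and a common resistance $g_i$, and they operate in an open set $\Omega_i\subset\Omega$. For a single crystal $\Omega_i=\Omega$, and for a polycrystal $\Omega_i$ is a grain. Different classes may have parallel normals, so that each system may also form its own class. Whenever $\alpha$ and $i$ appear together, it is understood that $\alpha\in J_i$. Functions on $\Omega_i$ are extended by zero.

The system $\alpha$ has a unit slip direction $s^\alpha\perp m_i$. We set $l^\alpha=m_i\times s^\alpha$ and
\[
\nabla_i\varphi=\nabla\varphi-(m_i\cdot\nabla\varphi)\,m_i,\qquad
K^\alpha=c_e^\alpha\,s^\alpha\otimes s^\alpha+c_s^\alpha\,l^\alpha\otimes l^\alpha ,
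\]
where $c_e^\alpha,c_s^\alpha>0$ are material constants. For $v\in\R^N$ let
\[
\ve^p(v)=\sum_{\alpha}v^\alpha\sym(s^\alpha\otimes m_i),\qquad
\Lambda_i(v)=\sum_{\alpha\in J_i}|v^\alpha|,\qquad \Lambda=(\Lambda_1,\dots,\Lambda_M).
\]
The unknowns are the displacement $u$, the slips $\gamma=(\gamma^\alpha)$, the driving forces $\tau=(\tau^\alpha)$ and the hardening variables $z=(g,\zeta)\in\R^M\times\R^L$. The vector $\zeta$ collects $L\ge0$ further variables, such as accumulated slips. The equations are
\begin{equation}\label{model}
\begin{aligned}
\dv\sigma&=-f,\qquad \sigma=\C\big(\ve(u)-\ve^p(\gamma)\big)&&\text{in }\Omega,\\
\tau^\alpha&=s^\alpha\cdot\sigma m_i+\dv(K^\alpha\nabla_i\gamma^\alpha)&&\text{in }\Omega_i,\\
|\tau^\alpha|&\le g_i,\qquad \tau^\alpha\dot\gamma^\alpha=g_i|\dot\gamma^\alpha|&&\text{in }\Omega_i,\\
\dot z&=F(z)\,\Lambda(\dot\gamma)&&\text{in }\Omega .
\end{aligned}
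\end{equation}
Here $\ve(u)=\sym\nabla u$. The elasticity tensor $\C(x)$ is measurable, bounded, symmetric and uniformly positive definite on symmetric matrices. The free energy density is
\[
\tfrac12\,\C^{-1}\sigma:\sigma+\tfrac12\sum_\alpha\Big(c_e^\alpha(s^\alpha\cdot\nabla\gamma^\alpha)^2+c_s^\alpha(l^\alpha\cdot\nabla\gamma^\alpha)^2\Big),
\]
where the two derivatives are, up to sign, the edge and screw densities of the system $\alpha$.

Let $\Gamma_D\ne\emptyset$ be relatively open in $\partial\Omega$, let $\Gamma_N=\partial\Omega\setminus\Gamma_D$, and let $\nu$ be the outer normal. We prescribe
\begin{equation}\label{bc}
u=u_D\ \text{ on }\Gamma_D,\qquad \sigma\nu=f_N\ \text{ on }\Gamma_N,\qquad \gamma(0)=\gamma^0,\qquad z(0)=z^0 .
\end{equation}
The boundary conditions for the slips are expressed by the choice of a space. Let
\[
W_i=\{\varphi\in L^2(\Omega_i):\ \nabla_i\varphi\in L^2(\Omega_i;\R^3)\}
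\]
with its natural Hilbert norm, and let $W_{i,0}$ be the closure of $C_c^\infty(\Omega_i)$ in $W_i$. We fix closed subspaces $W_{i,0}\subset V^\alpha\subset W_i$ and put
\[
V=\prod_\alpha V^\alpha,\qquad H=\prod_\alpha L^2(\Omega_i).
\]
The boundary conditions are \emph{micro-hard} if $V^\alpha=W_{i,0}$ for all $\alpha$, which means that dislocations cannot leave their grain. The choice $V^\alpha=W_i$ gives the \emph{micro-free} conditions. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ scalar products and norms in the space variable.

The matrix $F(z)$ has $M+L$ rows and $M$ columns. Its first $M$ rows form the hardening matrix $h(z)$, so that $\dot g=h(z)\Lambda(\dot\gamma)$. The \emph{coplanar part} of $h$ is defined by
\[
h^{\parallel}_{ij}=h_{ij}\quad\text{if }m_i\parallel m_j,\qquad h^{\parallel}_{ij}=0\quad\text{otherwise}.
\]
We use the following hypotheses.
\begin{itemize}
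\item[(H1)] $F$ is locally Lipschitz, $|F(z)|\le C(1+|z|)$, and $h_{ij}(z)\ge0$ for all $i,j,z$.
\item[(H2)] $h^\parallel(z)$ is symmetric and positive definite for every $z$.
\end{itemize}
Hypothesis (H2) does not involve the moduli between non-parallel planes. It is not required to hold uniformly in $z$, so the hardening may saturate asymptotically.

For example, take a single crystal with one class for each family of parallel slip planes. Then (H2) says only that $h_{ii}>0$. Put $q_{ii}=1$ and $q_{ij}=q\ge0$ for $i\ne j$, and let $\hat h>0$ be bounded and locally Lipschitz. The Peirce--Asaro--Needleman law, with coplanar systems hardening equally as in \cite{AN}, is
\begin{equation}\label{pan}
h_{ij}=q_{ij}\,\hat h(\zeta),\qquad \dot\zeta=\sum_j\Lambda_j(\dot\gamma),
\end{equation}
with the standard choice $\hat h(\zeta)=h_0\cosh^{-2}(\zeta/\zeta_*)$. It satisfies (H1) and (H2) for every $q$. So does the non-symmetric law $h_{ij}=q_{ij}\hat h(g_j)$ of \cite{GAL}. For a polycrystal one takes a copy of such a law in each grain.

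\section{Main result}
We assume that the loads satisfy
\begin{equation}\label{data}
d=(f,u_D,f_N)\in W^{1,\infty}(0,T;\D),
\end{equation}
where $\D=L^2(\Omega;\R^3)\times H^1(\Omega;\R^3)\times L^2(\Gamma_N;\R^3)$. The second line of \eqref{model}, together with the boundary conditions for the slips, is understood as
\begin{equation}\label{micro}
(\tau,\varphi)=\sum_\alpha\int_{\Omega_i}\Big((s^\alpha\cdot\sigma m_i)\,\varphi^\alpha-K^\alpha\nabla_i\gamma^\alpha\cdot\nabla_i\varphi^\alpha\Big)dx\quad\text{for all }\varphi\in V .
\end{equation}
Let $\gamma^0\in V$ and $z^0=(g^0,\zeta^0)\in L^\infty(\Omega;\R^{M+L})$, and let $\sigma^0$ be the equilibrium stress produced by $d(0)$ and $\gamma^0$. The initial state is called \emph{admissible} if \eqref{micro} holds for $\gamma^0$, $\sigma^0$ and some $\tau^0\in H$, and if
\begin{equation}\label{adm}
g_i^0>0,\qquad |\tau^{0,\alpha}|\le g^0_i\qquad\text{almost everywhere}.
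\end{equation}

\begin{de}\label{def}{\rm(strong solution)}\\
A strong solution of \eqref{model}--\eqref{bc} consists of
\[
(u,\gamma,z)\in W^{1,\infty}\big(0,T;H^1(\Omega;\R^3)\times V\times L^2(\Omega;\R^{M+L})\big),\qquad \tau\in L^\infty(0,T;H)
\]
which attain the initial values and have the following properties:
\begin{enumerate}
\item for every $t$, $u(t)$ is the weak solution of the first line of \eqref{model} with the boundary conditions in \eqref{bc};
\item the identity \eqref{micro} holds for almost every $t$;
\item the last two lines of \eqref{model} hold for almost every $(x,t)$.
\end{enumerate}
\end{de}
For such a solution $\dv\sigma$ and $\dv(K^\alpha\nabla_i\gamma^\alpha)$ are $L^2$-functions. Thus all of \eqref{model} holds almost everywhere.

\begin{tw}\label{main}{\rm(Main existence result)}\\
Assume {\rm(H1)}, {\rm(H2)} and micro-hard boundary conditions. Then for all loads \eqref{data} and every admissible initial state the problem \eqref{model}--\eqref{bc} has a strong solution on $[0,T]$. Every strong solution satisfies
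\begin{equation}\label{rate}
\|\dot\gamma(t)\|_V+\|\dot\gamma(t)\|_{L^\infty(\Omega)}\le C\,\|\dot d(t)\|_{\D}\quad\text{for almost all }t,
\end{equation}
where $C$ is independent of $F$, $T$, the loads and the initial state.
\end{tw}

\begin{tw}\label{linear}{\rm(linear hardening, general boundary conditions)}\\
Let $L=0$ and let $F=h$ be constant, with $h_{ij}\ge0$ and with $h^\parallel$ symmetric and positive semidefinite. Suppose that all $h_{ii}$ are positive, or that the boundary conditions are micro-hard. Then for all loads \eqref{data} and every admissible initial state the problem \eqref{model}--\eqref{bc} has a strong solution on $[0,T]$.
\end{tw}

\begin{tw}\label{uniq}{\rm(the threshold for uniqueness)}\\
Consider the situation of Theorem \ref{main}.\\
(a) If $h(z)$ is symmetric and positive definite for all $z$, the solution is unique.\\
(b) For a single crystal with the law \eqref{pan} and $0\le q\le1$, the solution is unique.\\
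(c) For the law \eqref{pan} with any $q>1$ and any smooth $\hat h$, there are a single crystal and smooth data with two different smooth solutions.
\end{tw}

By rate independence, the existence statements extend to $d\in W^{1,1}(0,T;\D)$, with $W^{1,1}$ in place of $W^{1,\infty}$ in Definition \ref{def}. It suffices to solve the problem in the time variable $t+\int_0^t\|\dot d\|_\D\,ds$, in which $d$ is Lipschitz. The theorems do not cover the local model $K^\alpha=0$, an indefinite coplanar part $h^\parallel$, or a nonlinear self hardening modulus which reaches zero at a finite state.

In Section 4 we construct time-discrete solutions and estimate them. In Section 5 we pass to the limit and prove Theorems \ref{main} and \ref{linear}. Section 6 contains the proof of Theorem \ref{uniq}.

\section{Existence for the time-discrete approximation}
We first eliminate the displacement. By Korn's inequality, for $d\in\D$ and $\gamma\in H$ the elastic problem has a unique weak solution, which is a bounded linear function of $(d,\gamma)$. Write its stress as $\sigma=\sigma^e[d]+\sigma^r[\gamma]$, where the first term corresponds to zero slip and the second to zero loads. Define $\ell[d]\in H$ by $\ell[d]^\alpha=s^\alpha\cdot\sigma^e[d]m_i$ on $\Omega_i$, and let
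\[
a(\gamma,\varphi)=\int_\Omega\C^{-1}\sigma^r[\gamma]:\sigma^r[\varphi]\,dx+\sum_\alpha\int_{\Omega_i}K^\alpha\nabla_i\gamma^\alpha\cdot\nabla_i\varphi^\alpha\,dx .
\]
This is a bounded, symmetric, non-negative form on $V$. We abbreviate $a(v,v)$ to $a(v)$. The stress $\sigma^r[\gamma]$ is orthogonal to the strains of displacements vanishing on $\Gamma_D$, whence $(\sigma^r[\gamma],\ve^p(\varphi))=-(\C^{-1}\sigma^r[\gamma],\sigma^r[\varphi])$. Therefore \eqref{micro} takes the form
\begin{equation}\label{red}
(\tau,\varphi)=(\ell[d],\varphi)-a(\gamma,\varphi)\qquad\text{for all }\varphi\in V.
\end{equation}
Set $\kappa=0$ in the situation of Theorem \ref{main} and $\kappa=\min_ih_{ii}$ in that of Theorem \ref{linear}. In both cases
\begin{equation}\label{coer}
a(v)+\kappa\|v\|^2\ge c\,\|v\|_V^2\qquad\text{for all }v\in V,
\end{equation}
with $c>0$. For micro-hard conditions this follows from the one-dimensional Poincar\'e inequality in the direction $s^\alpha$.

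We shall use some standard properties of the spaces $W_i$. If $\varphi\in W_i$, then $|\varphi|\in W_i$ with the same norm. If $\varphi\in W_{i,0}$ and $b\ge0$, then $(\varphi-b)_+\in W_{i,0}$, and its tangential gradient is $1_{\{\varphi>b\}}\nabla_i\varphi$. Finally, the zero extension of $\varphi\in W_{i,0}$ belongs to $H^1$ on almost every plane orthogonal to $m_i$. These facts follow by smooth approximation, the chain rule and Fubini's theorem.

The next lemma is a form of the normal trace theorem which is uniform over parallel planes. We write $\|X\|_{\dv}^2=\|X\|^2+\|\dv X\|^2$.

\begin{lem}\label{trace}
Let $|m|=1$ and $\Pi_r=\{x\in\R^3:x\cdot m=r\}$. Let $X\in L^2(\Omega;\R^3)$ with $\dv X\in L^2(\Omega)$. Then for almost every $r$ the inequality
\[
\Big|\int_{\Omega\cap\Pi_r}(X\cdot m)\,w\,dS\Big|\le C(\Omega)\,\|X\|_{\dv}\,\|w\|_{L^2(\Pi_r)}^{1/2}\|w\|_{H^1(\Pi_r)}^{1/2}
\]
holds for all $w\in H^1(\Pi_r)$ which vanish almost everywhere outside $\Omega$.
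\end{lem}
\pf Take an open ball containing $\overline\Omega$, and let $U$ be this ball with $\overline\Omega$ removed. Let $p\in H^1(U)$ solve
\[
\int_U(\nabla p\cdot\nabla\phi+p\phi)\,dx=-\langle X\cdot\nu,\phi\rangle_{\partial\Omega}\qquad\text{for all }\phi\in H^1(U).
\]
Extend $X$ by $\nabla p$ in $U$ and by zero outside the ball. The extension has divergence in $L^2(\R^3)$, and its norm is at most $C(\Omega)\|X\|_{\dv}$. So it is enough to consider fields on $\R^3$, with the integral taken over all of $\Pi_r$. We may assume that $m=e_3$ and $w\ne0$.

Let first $X\in C_c^\infty(\R^3;\R^3)$. We apply the divergence theorem in $\{x_3>r\}$ to the product of $X$ and $w(x_1,x_2)e^{-(x_3-r)/\epsilon}$. This gives
\[
\Big|\int_{\Pi_r}X_3w\,dS\Big|\le\|X\|_{\dv}\Big(\frac\epsilon2\|w\|_{H^1(\Pi_r)}^2+\frac1{2\epsilon}\|w\|_{L^2(\Pi_r)}^2\Big)^{1/2},
\]
and we choose $\epsilon=\|w\|_{L^2(\Pi_r)}/\|w\|_{H^1(\Pi_r)}$. A general $X$ is a limit of such fields in the norm $\|\cdot\|_{\dv}$. A subsequence of them converges in $L^2(\Pi_r)$ for almost every $r$, and for these $r$ the inequality passes to the limit.\eop

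We say that $\varphi\in V$ is \emph{aligned} with $v\in V$ if $\varphi^\alpha=\theta^\alpha v^\alpha$ for all $\alpha$, with measurable functions $\theta^\alpha\ge0$.

\begin{tw}\label{est}{\rm(estimate on single slip planes)}\\
Let $d\in\D$ and $v\in V$ satisfy
\begin{equation}\label{sub}
a(v,\varphi)+\kappa(v,\varphi)\le(\ell[d],\varphi)\qquad\text{for all }\varphi\text{ aligned with }v .
\end{equation}
Then $\|v\|_V\le C\|d\|_\D$. For micro-hard conditions also $\|v\|_{L^\infty(\Omega)}\le C\|d\|_\D$, and in this case $C$ depends only on $\Omega$, $\Gamma_D$, $\C$, $N$ and the matrices $K^\alpha$.
\end{tw}
\pf The choice $\varphi=v$ and \eqref{coer} give the first bound. Assume now micro-hard conditions and $d\ne0$. The stress $\sigma=\sigma^e[d]+\sigma^r[v]$ is symmetric and satisfies $\|\sigma\|\le C\|d\|_\D$ and $\dv\sigma=-f$. Fix $\alpha$ and put $X=\sigma s^\alpha$, $m=m_i$. Then
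\[
X\cdot m=s^\alpha\cdot\sigma m_i,\qquad \|X\|_{\dv}\le C\|d\|_\D .
\]
Let $b\ge0$, $w_b=(v^\alpha-b)_+$ and $0\le\chi\in C_c^\infty(\R)$. The element of $V$ whose only non-zero component is $\varphi^\alpha=\chi(x\cdot m)w_b$ is aligned with $v$. The factor $\chi(x\cdot m)$ has zero tangential gradient. Hence \eqref{sub} yields
\[
c\int_{\Omega_i}\chi(x\cdot m)\,|\nabla_iw_b|^2dx\le\int_{\Omega_i}\chi(x\cdot m)\,(X\cdot m)\,w_b\,dx .
\]
Since $\chi$ is arbitrary, for almost every $r$ we have
\begin{equation}\label{plane}
c\int_{\Pi_r}|\nabla_iw_b|^2dS\le\int_{\Omega\cap\Pi_r}(X\cdot m)\,w_b\,dS\qquad\text{for all rational }b\ge0 .
\end{equation}
Fix such an $r$ for which, in addition, $v^\alpha\in H^1(\Pi_r)$ and Lemma \ref{trace} applies. Let $A(b)$ be the area of $\{v^\alpha>b\}\cap\Pi_r$. It is bounded in terms of the diameter of $\Omega$. Sobolev's inequality in the plane gives
\[
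\|w_b\|_{L^2(\Pi_r)}\le\|\nabla_iw_b\|_{L^1(\Pi_r)}\le A(b)^{1/2}\|\nabla_iw_b\|_{L^2(\Pi_r)} .
\]
Inserting this into Lemma \ref{trace} and \eqref{plane}, we get
\[
\|\nabla_iw_b\|_{L^2(\Pi_r)}\le C_1\|d\|_\D\,A(b)^{1/4}.
\]
Consequently
\begin{equation}\label{level}
\Phi(b):=\int_{\Pi_r}w_b\,dS\le A(b)^{1/2}\|w_b\|_{L^2(\Pi_r)}\le C_1\|d\|_\D\,A(b)^{5/4}.
\end{equation}
As $A$ is right-continuous, \eqref{level} holds for all $b\ge0$. Moreover $\Phi(b)=\int_b^\infty A(b')\,db'$. Thus, almost everywhere on the interval where $\Phi>0$,
\[
(\Phi^{1/5})'=-\tfrac15\,\Phi^{-4/5}A\le-\tfrac15\,(C_1\|d\|_\D)^{-4/5}.
\]
Together with \eqref{level} at $b=0$, this shows that $\Phi$ vanishes at $b=5C_1\|d\|_\D A(0)^{1/4}$. Hence $v^\alpha\le C\|d\|_\D$ on almost every plane, with $C$ independent of the plane. The pair $(-d,-v)$ also satisfies \eqref{sub}, which gives the lower bound.\eop

We now define the approximation. Let $n\in\mathbb N$, $\delta=T/n$, $t_k=k\delta$ and $d^k=d(t_k)$. Given $\gamma^{k-1}$ and $z^{k-1}=(g^{k-1},\zeta^{k-1})$, let $v^k$ minimize
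\begin{equation}\label{min}
\tfrac12\,a(\gamma^{k-1}+v)-(\ell[d^k],v)+\tfrac\kappa2\|v\|^2+(g^{k-1},\Lambda(v))
\end{equation}
over $v\in V$, and put
\begin{equation}\label{update}
\gamma^k=\gamma^{k-1}+v^k,\qquad z^k=z^{k-1}+F(z^{k-1})\Lambda(v^k).
\end{equation}
The resistances are frozen in \eqref{min}, so every step is a convex problem.

\begin{tw}\label{disc}{\rm(discrete solutions)}\\
Under the hypotheses of Theorem \ref{main} or \ref{linear}, the scheme \eqref{min}--\eqref{update} is well defined. There are $\tau^k\in H$ such that $(\tau^k,d^k,\gamma^k)$ satisfies \eqref{red} and
\begin{gather}
|\tau^{k,\alpha}|\le g_i^k,\qquad g_i^k\ge g_i^{k-1},\qquad \tau^{k,\alpha}v^{k,\alpha}\ge g_i^{k-1}|v^{k,\alpha}|,\label{dflow}\\
\|v^k\|_V+\|z^k-z^{k-1}\|\le C\delta .\label{d2}
\end{gather}
Under the hypotheses of Theorem \ref{main} we also have
\begin{equation}\label{dinf}
\|v^k\|_{L^\infty(\Omega)}+\|z^k-z^{k-1}\|_{L^\infty(\Omega)}\le C\delta .
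\end{equation}
The constant $C$ is independent of $k$ and $n$.
\end{tw}
\pf We argue by induction, starting from \eqref{adm}. By \eqref{coer} and $g^{k-1}\ge0$, the functional \eqref{min} is strictly convex, continuous and coercive on $V$. So it has a unique minimizer. Its last two terms are convex and continuous on $H$. By the chain rule for subdifferentials, the optimality condition therefore provides $\tau^k\in H$ which satisfies \eqref{red} and
\begin{equation}\label{sign}
\tau^{k,\alpha}\in\kappa v^{k,\alpha}+g_i^{k-1}\Sign(v^{k,\alpha})\qquad\text{a.e. in }\Omega_i,
\end{equation}
where $\Sign(0)=[-1,1]$. Since $h_{ij}\ge0$ and $h_{ii}\ge\kappa$, we have $g_i^k\ge g_i^{k-1}+\kappa|v^{k,\alpha}|$. This proves \eqref{dflow}.

Let $\varphi$ be aligned with $v^k$. By \eqref{sign} and $|\tau^{k-1,\alpha}|\le g_i^{k-1}$,
\[
(\tau^{k,\alpha}-\tau^{k-1,\alpha})\varphi^\alpha=\kappa v^{k,\alpha}\varphi^\alpha+g_i^{k-1}|\varphi^\alpha|-\tau^{k-1,\alpha}\varphi^\alpha\ge\kappa v^{k,\alpha}\varphi^\alpha .
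\]
We integrate and use \eqref{red} at the steps $k$ and $k-1$. It follows that $v^k$ satisfies \eqref{sub} with the load $d^k-d^{k-1}$. Theorem \ref{est} gives the bounds for $v^k$ in \eqref{d2} and \eqref{dinf}. For constant $F$ this completes \eqref{d2}. In the situation of Theorem \ref{main}, (H1) gives $|z^k-z^{k-1}|\le C\delta(1+|z^{k-1}|)$. Hence $1+|z^k|\le e^{CT}(1+|z^0|)$, and the remaining bounds follow.\eop

\section{Proof of the Main Theorem \ref{main}}
We need two lemmas. The first one is an elementary case of compensated compactness \cite{T}.

\begin{lem}\label{cc}{\rm(non-parallel planes)}\\
Let $U\subset\R^3$ be open, and let $m_i$, $m_j$ be non-parallel. Suppose that $v_n\rightharpoonup v$ and $w_n\rightharpoonup w$ in $L^2(U\times(0,T))$, and that $\nabla_iv_n$, $\nabla_jw_n$ and $\dot w_n$ are bounded in $L^2(U\times(0,T))$. Then $v_nw_n\to vw$ in the sense of distributions on $U\times(0,T)$.
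\end{lem}
\pf After subtracting the limits and multiplying by cut-off functions, we may assume that $v=w=0$ and that all functions are supported in a fixed compact set. We have to show that $\int v_nw_n\,dx\,dt\to0$. Let $(\xi,\omega)$ be the Fourier variables of $(x,t)$, and let $P_i$ be the orthogonal projection onto $m_i^\perp$. The kernels of $P_i$ and $P_j$ intersect only at zero, so
\[
|(\xi,\omega)|\le C\big(|P_i\xi|+|P_j\xi|+|\omega|\big).
\]
By the Cauchy--Schwarz inequality, the integral of $|\hat v_n||\hat w_n|$ over $\{|(\xi,\omega)|>R\}$ is at most $C/R$. The integral over $\{|(\xi,\omega)|\le R\}$ tends to zero, because the transforms are uniformly bounded and tend to zero pointwise. Plancherel's theorem gives the claim.\eop

Lemma \ref{cc} alone does not identify the limit in a nonlinear hardening law, since three families of planes can resonate. For instance,
\[
\sin(nx_1)\sin(nx_2)\cos(nx_1+nx_2)\rightharpoonup-\tfrac14 .
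\]
The next lemma shows that, when the rates are bounded, all terms beyond the pairwise products are of lower order.

\begin{lem}\label{ode}{\rm(linearization of the hardening law)}\\
Assume {\rm(H1)}, and let $B$ be a locally Lipschitz map from $\R^{M+L}$ into the symmetric positive definite $M\times M$ matrices. Let $\lambda$, $\tilde\lambda$, $z=(g,\zeta)$ and $\tilde z=(\tilde g,\tilde\zeta)$ be measurable on $Q_T$ and bounded by $R$. Suppose that for almost every $x$ the functions $z$, $\tilde z$ are absolutely continuous in time and satisfy
\[
z(0)=\tilde z(0),\qquad|\dot z-F(z)\lambda|\le\rho,\qquad \dot{\tilde z}=F(\tilde z)\tilde\lambda
\]
with a constant $\rho\ge0$. Put
\[
y(t)=\int_0^t(\lambda-\tilde\lambda)\,ds,\qquad Y(t)=\rho^2+\int_0^t\|y\|^2ds .
\]
Then for all $t\in[0,T]$
\begin{gather}
\|z(t)-\tilde z(t)\|^2\le C\|y(t)\|^2+CY(t),\label{ode1}\\
\int_{Q_t}(g-\tilde g)\cdot\dot y\ \ge\ c\|y(t)\|^2-CY(t)+\int_{Q_t}\big[(h-B)(\tilde z)\,y\big]\cdot\dot y ,\label{ode2}
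\end{gather}
where $c,C>0$ depend only on $F$, $B$, $R$, $T$ and $\Omega$.
\end{lem}
\pf The matrices $F(\tilde z)$ and $B(\tilde z)$ are bounded and Lipschitz in time, uniformly in $x$. By continuity, $B(\tilde z)\ge c_0I$ for some $c_0>0$. Let
\[
w=z-\tilde z-F(\tilde z)\,y .
\]
Then $w(0)=0$, and the terms containing $\dot y$ cancel in
\[
\dot w=\big(\dot z-F(z)\lambda\big)+\big(F(z)-F(\tilde z)\big)\lambda-\partial_t\big[F(\tilde z)\big]\,y .
\]
Hence $|\dot w|\le\rho+C(|w|+|y|)$. Gronwall's lemma, applied for fixed $x$, gives $|w(t)|\le C\rho+C\int_0^t|y|\,ds$. Therefore
\begin{equation}\label{w}
\|w(t)\|^2+\int_0^t\|\dot w\|^2ds\le CY(t),
\end{equation}
which implies \eqref{ode1}. Denote by $w_g$ the first $M$ components of $w$. Then
\[
g-\tilde g=B(\tilde z)y+w_g+(h-B)(\tilde z)\,y .
\]
We integrate by parts in time. The symmetry of $B$ yields
\[
\int_{Q_t}B(\tilde z)y\cdot\dot y=\frac12\big(B(\tilde z(t))y(t),y(t)\big)-\frac12\int_{Q_t}\partial_t[B(\tilde z)]\,y\cdot y\ge\frac{c_0}2\|y(t)\|^2-CY(t),
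\]
while \eqref{w} and Young's inequality yield
\[
\int_{Q_t}w_g\cdot\dot y=(w_g(t),y(t))-\int_{Q_t}\dot w_g\cdot y\ge-\frac{c_0}4\|y(t)\|^2-CY(t).
\]
Adding these two inequalities we obtain \eqref{ode2}.\eop

\noindent{\bf\large\em Proof of Theorem \ref{main}}\par\smallskip
\noindent Steps 1 and 2 are valid also under the hypotheses of Theorem \ref{linear}.

\step{1}\emph{Weak limits.} Let $\gamma_n$, $z_n=(g_n,\zeta_n)$, $\tau_n$ and $d_n$ be the piecewise affine interpolants of the discrete values, and set
\[
\lambda_n=\Lambda(\dot\gamma_n),\qquad\eta_n(t)=\int_0^t\lambda_n\,ds .
\]
The interpolants satisfy \eqref{red} and $|\tau_n^\alpha|\le g_{n,i}$ at all times, and $d_n\to d$ uniformly in $\D$. By Theorem \ref{disc}, along a subsequence,
\[
\begin{aligned}
\gamma_n&\rightharpoonup\gamma&&\text{in }H^1(0,T;V),&\qquad z_n&\rightharpoonup z=(g,\zeta)&&\text{in }H^1(0,T;L^2),\\
\tau_n&\rightharpoonup\tau&&\text{in }L^2(0,T;H),&\lambda_n&\rightharpoonup\lambda&&\text{in }L^2(Q_T).
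\end{aligned}
\]
Put $\eta(t)=\int_0^t\lambda\,ds$. Then $\gamma_n(t)$, $z_n(t)$ and $\eta_n(t)$ converge weakly to $\gamma(t)$, $z(t)$ and $\eta(t)$ for every $t$. Since taking the absolute value preserves the norm of $W_i$,
\begin{equation}\label{tang}
\lambda_{n,i}\ \text{ and }\ \eta_{n,i}\ \text{ are bounded in }L^\infty(0,T;W_i).
\end{equation}
The limits inherit the uniform bounds and the initial values. They satisfy \eqref{red} for almost all $t$ and, by convexity,
\begin{equation}\label{ineq}
|\tau^\alpha|\le g_i,\qquad\Lambda_i(\dot\gamma)\le\lambda_i,\qquad g_i\ge g_i^0>0 .
\end{equation}
We let $u(t)$ be the elastic solution for $d(t)$ and $\gamma(t)$. It remains to prove the equality in the flow rule and the hardening equations.

\step{2}\emph{Energy inequality.} Define
\[
\begin{aligned}
D(t)&=\int_{Q_t}(g\cdot\lambda-\tau\cdot\dot\gamma)\\
&=\int_{Q_t}\Big(\sum_ig_i\big(\lambda_i-\Lambda_i(\dot\gamma)\big)+\sum_\alpha\big(g_i|\dot\gamma^\alpha|-\tau^\alpha\dot\gamma^\alpha\big)\Big).
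\end{aligned}
\]
By \eqref{ineq} every summand is non-negative. Thus
\begin{equation}\label{D0}
D(T)=0\quad\text{implies}\quad\lambda=\Lambda(\dot\gamma)\ \text{ and }\ \tau^\alpha\dot\gamma^\alpha=g_i|\dot\gamma^\alpha|\ \text{ a.e.}
\end{equation}
On the interval $(t_{k-1},t_k)$ we have $(g^{k-1},\lambda_n)\le(\tau^k,\dot\gamma_n)$ by \eqref{dflow}. Moreover, \eqref{red} and \eqref{d2} give
\[
|(\tau^k-\tau_n,\dot\gamma_n)|+|(g_n-g^{k-1},\lambda_n)|\le C\delta .
\]
Using \eqref{red} once more, we obtain
\[
\int_{Q_t}g_n\cdot\lambda_n\le\int_0^t(\ell[d_n],\dot\gamma_n)\,ds-\tfrac12a(\gamma_n(t))+\tfrac12a(\gamma^0)+C\delta .
\]
For the limit functions, \eqref{red} gives
\[
\int_{Q_t}g\cdot\lambda-D(t)=\int_0^t(\ell[d],\dot\gamma)\,ds-\tfrac12a(\gamma(t))+\tfrac12a(\gamma^0).
\]
We subtract and use the weak convergence of $\dot\gamma_n$ and $\gamma_n(t)$. For each fixed $t$ this yields, as $n\to\infty$,
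\begin{equation}\label{energy}
\tfrac12a\big(\gamma_n(t)-\gamma(t)\big)+D(t)+I_n(t)\le o(1),\qquad I_n(t):=\int_{Q_t}(g_n\cdot\lambda_n-g\cdot\lambda).
\end{equation}

\step{3}\emph{The hardening term.} By \eqref{dinf}, the functions $\lambda_n$, $\lambda$ and $z_n$ are uniformly bounded on $Q_T$, and
\[
|\dot z_n-F(z_n)\lambda_n|\le C\delta .
\]
For almost every $x$ let $\tilde z=(\tilde g,\tilde\zeta)$ solve the ordinary differential equation
\[
\dot{\tilde z}=F(\tilde z)\lambda,\qquad\tilde z(0)=z^0 .
\]
By (H1) the solution exists on $[0,T]$, is unique, and is bounded on $Q_T$. It is measurable in $(x,t)$, as one sees from the Picard iteration. Put $y_n=\eta_n-\eta$. Since $g_n\rightharpoonup g$ and $\dot y_n\rightharpoonup0$ in $L^2(Q_T)$,
\[
\int_{Q_t}(g_n-\tilde g)\cdot\dot y_n=I_n(t)+o(1).
\]
We apply Lemma \ref{ode} to the pairs $(z_n,\lambda_n)$ and $(\tilde z,\lambda)$, with $B=h^\parallel$ and $\rho=C\delta$. This gives
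\begin{equation}\label{lower}
I_n(t)\ge c\|y_n(t)\|^2-C\int_0^t\|y_n\|^2ds+\sum_{i,j:\,m_i\nparallel m_j}\int_{Q_t}h_{ij}(\tilde z)\,y_{n,j}\,\dot y_{n,i}+o(1).
\end{equation}
Consider one term of the sum. The product $y_{n,j}\dot y_{n,i}$ vanishes outside $(\Omega_i\cap\Omega_j)\times(0,T)$. On this open set it tends to zero in the sense of distributions, by \eqref{tang} and Lemma \ref{cc}. It is also uniformly bounded, so it tends to zero weakly-$*$ in $L^\infty(Q_T)$. The coefficient $h_{ij}(\tilde z)$ does not depend on $n$. Hence the sum in \eqref{lower} tends to zero.

\step{4}\emph{Passage to the limit.} The function $E(t)=\limsup_n\|y_n(t)\|^2$ is bounded and measurable. From \eqref{energy}, \eqref{lower} and Fatou's lemma we get
\[
D(t)+c\,E(t)\le C\int_0^tE(s)\,ds\qquad\text{for all }t\in[0,T].
\]
By Gronwall's lemma $E=0$, and then $D=0$. Inequality \eqref{ode1} shows that $z_n(t)\to\tilde z(t)$ in $L^2(\Omega)$, so $z=\tilde z$. By \eqref{D0} the flow rule holds and $\dot z=F(z)\Lambda(\dot\gamma)$. Thus $(u,\gamma,z,\tau)$ is a strong solution.

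\step{5}\emph{The bound \eqref{rate}.} Consider any strong solution. By (H1) the resistances are non-decreasing in time. Let $t>0$ be a time at which $\gamma$ and $d$ are differentiable and at which \eqref{red} and the flow rule hold. Let $\varphi$ be aligned with $\dot\gamma(t)$. For almost all $t'<t$,
\[
\tau^\alpha(t)\varphi^\alpha=g_i(t)|\varphi^\alpha|\ge g_i(t')|\varphi^\alpha|\ge\tau^\alpha(t')\varphi^\alpha .
\]
By \eqref{red} this gives $a(\gamma(t)-\gamma(t'),\varphi)\le(\ell[d(t)-d(t')],\varphi)$. We divide by $t-t'$ and let $t'\to t$. Then $\dot\gamma(t)$ and $\dot d(t)$ satisfy \eqref{sub} with $\kappa=0$, and Theorem \ref{est} gives \eqref{rate}.\eop

\noindent{\bf\large\em Proof of Theorem \ref{linear}}\par\smallskip
\noindent We start from Steps 1 and 2. Now $g_n=g^0+h\eta_n$ and $g=g^0+h\eta$. By the symmetry of $h^\parallel$,
\[
\begin{aligned}
I_n(T)={}&\int_{Q_T}g^0\cdot(\lambda_n-\lambda)+\tfrac12\big(h^\parallel\eta_n(T),\eta_n(T)\big)-\tfrac12\big(h^\parallel\eta(T),\eta(T)\big)\\
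&+\sum_{i,j:\,m_i\nparallel m_j}h_{ij}\int_{Q_T}(\eta_{n,j}\lambda_{n,i}-\eta_j\lambda_i).
\end{aligned}
\]
The lower limit of the first line is non-negative, because $h^\parallel$ is positive semidefinite. The products in the second line might concentrate at the boundary, but they are non-negative. Let $m_i\nparallel m_j$, and let $\phi\in C_c^\infty((\Omega_i\cap\Omega_j)\times(0,T))$ with $0\le\phi\le1$. By \eqref{tang} and Lemma \ref{cc},
\[
\liminf_{n\to\infty}\int_{Q_T}\eta_{n,j}\lambda_{n,i}\ge\lim_{n\to\infty}\int_{Q_T}\phi\,\eta_{n,j}\lambda_{n,i}=\int_{Q_T}\phi\,\eta_j\lambda_i .
\]
We take the supremum over $\phi$ and recall that $h_{ij}\ge0$. It follows that $\liminf_nI_n(T)\ge0$. Then \eqref{energy} gives $D(T)=0$. By \eqref{D0} the flow rule holds and $\dot g=h\lambda=h\Lambda(\dot\gamma)$.\eop

\section{Proof of Theorem \ref{uniq}}
(a) Consider two strong solutions with the same data, the second one marked by a tilde. Put $\lambda=\Lambda(\dot\gamma)$ and $\tilde\lambda=\Lambda(\dot{\tilde\gamma})$. By \eqref{rate} and (H1), the functions $\lambda$, $\tilde\lambda$, $z$, $\tilde z$ are bounded. The flow rule implies
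\[
(\tau-\tilde\tau)\cdot(\dot\gamma-\dot{\tilde\gamma})\ge(g-\tilde g)\cdot(\lambda-\tilde\lambda).
\]
Integrating and using \eqref{red}, we get
\begin{equation}\label{diff}
\tfrac12a\big(\gamma(t)-\tilde\gamma(t)\big)+\int_{Q_t}(g-\tilde g)\cdot(\lambda-\tilde\lambda)\le0 .
\end{equation}
Lemma \ref{ode} with $B=h$ and $\rho=0$ turns \eqref{diff} into
\[
\tfrac12a\big(\gamma(t)-\tilde\gamma(t)\big)+c\|y(t)\|^2\le C\int_0^t\|y\|^2ds .
\]
Gronwall's lemma and \eqref{coer} give $\gamma=\tilde\gamma$. The slips determine $u$, $\tau$ and $z$.

\smallskip\noindent
(b) For $0\le q<1$ the matrix $(q_{ij})$ is positive definite, and (a) applies. For $q=1$ the difference $g_i-\tilde g_i$ does not depend on $i$. The integrand in \eqref{diff} is then $(g_1-\tilde g_1)\sum_j(\lambda_j-\tilde\lambda_j)$. The pair $(g_1,\zeta)$ obeys a hardening law with the single rate $\sum_j\lambda_j$ and the positive modulus $\hat h(\zeta)$. We apply Lemma \ref{ode} to this law, with $M=1$, and conclude as in (a).

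\smallskip\noindent
(c) Let $\Omega=(0,b)^3$ and $\Gamma_D=\partial\Omega$, and let $\C$ be constant and isotropic with shear modulus $\mu$. Take two slip systems with
\[
s^1=m_2=e_1,\qquad s^2=m_1=e_2,\qquad c_e^\alpha=c_s^\alpha=c_*>0 .
\]
The function $\phi(x)=\prod_{j=1}^3\sin(\pi x_j/b)$ belongs to $W_{1,0}\cap W_{2,0}$, takes values in $[0,1]$, and satisfies
\[
\dv(K^1\nabla_1\phi)=\dv(K^2\nabla_2\phi)=-\beta\phi,\qquad\beta=2c_*\pi^2/b^2 .
\]
Choose $b$ so large that $\beta\le(q-1)\min_{[0,T]}\hat h$. Put $G(\zeta)=\int_0^\zeta\hat h(s)\,ds$ and fix $g_*>0$. Let $u=(u_1,0,0)$, where $u_1$ vanishes for $x_2=0$ and
\[
\mu\,\partial_2u_1=g_*+G(t\phi)+(\mu+\beta)\,t\phi .
\]
Define $\sigma=\C\big(\ve(u)-t\phi\sym(e_1\otimes e_2)\big)$, and take the smooth data
\[
f=-\dv\sigma,\qquad u_D=u,\qquad\gamma^0=0,\qquad g_1^0=g_2^0=g_*,\qquad\zeta^0=0 .
\]
Both systems have the resolved shear stress $\sigma_{12}=g_*+G(t\phi)+\beta t\phi$. In particular the initial state is admissible. Now set
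\[
\gamma=(t\phi,0),\qquad\zeta=t\phi,\qquad g_1=g_*+G(t\phi),\qquad g_2=g_*+q\,G(t\phi).
\]
The equilibrium equation and the hardening law \eqref{pan} hold by construction. By the choice of $b$,
\[
\tau^1=\sigma_{12}-\beta t\phi=g_1,\qquad 0<\tau^2=\sigma_{12}\le g_2 .
\]
So the flow rule holds as well, and we have a smooth solution. Exchanging the two slip systems gives a second solution, $\gamma=(0,t\phi)$, with the same data.\eop

\end{document}
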